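\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\ddt}{\frac{\partial}{\partial t}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Collapsing to convex projective manifolds]{Collapsing of the Chern-Ricci flow to convex projective manifolds}
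\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact non-K\"ahler manifolds with nef canonical bundle on which the normalized Chern-Ricci flow collapses to a closed convex real projective manifold. The limits include hyperbolic $3$-manifolds and locally symmetric spaces of higher rank. The construction uses torus bundles over quotients of convex cones. On these bundles we show that the flow starting at any Hermitian metric converges, uniformly at the level of potentials, to a Hessian metric on the base. If the initial metric is K\"ahler along the leaves of the canonical foliation, the metrics converge exponentially fast and in the Gromov-Hausdorff sense.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact complex manifold with a Hermitian metric $\omega_0$. The normalized Chern-Ricci flow is the equation
\begin{equation}\label{NCRF}
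\ddt\omega=-\Ric(\omega)-\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\Ric(\omega)=-\ddbar\log\det g$. Its study goes back to Gill \cite{G} and Tosatti-Weinkove \cite{TW}. The solution is defined for all $t\geq0$ exactly when $K_X$ is nef \cite[Theorem 2.1]{TWY}, and we then call $X$ a minimal model. A basic problem is to find out what geometry survives as $t\to\infty$.

For K\"ahler metrics the answer is governed by the canonical model, following Song-Tian \cite{ST}. Tosatti-Weinkove-Yang \cite{TWY} proved that a minimal non-K\"ahler properly elliptic surface collapses to its base curve, starting from any Gauduchon metric. Inoue surfaces collapse to a circle \cite{TW2, FTWZ, AT}, and Oeljeklaus-Toma manifolds to a flat torus for suitable initial metrics \cite{Z}. See \cite{LR} for the homogeneous case, \cite{Su} for recent work on minimal models of general type, and \cite{TWs} for a survey. In the infinite time collapsing results that we know of, the limit is either a K\"ahler space or flat. We show that higher dimensional minimal models have limits of a different kind, and we determine the behavior of the flow on a family of manifolds containing those of Oeljeklaus and Toma.

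Let $\cC$ be an open convex cone in $V=\R^r$ which contains no line, and let $\chi$ be its characteristic function (see Section \ref{sec:prel}). We consider the following data:
\begin{itemize}
\item a subgroup $G\subset GL(V)$ acting freely, properly discontinuously and cocompactly on $\cC$;
\item a complex representation $W=\C^m$ of $G$;
\item a $G$-invariant lattice $\Lambda\subset V\oplus W$, for which there are $c,N>0$ with
\begin{equation}\label{dioph}
\big|k|_W\big|\geq c|k|^{-N}\quad\text{for all nonzero $k$ in the dual lattice }\Lambda^*.
\end{equation}
\end{itemize}
They define a compact complex manifold of dimension $n=r+m$,
\begin{equation}\label{defX}
X=(\Lambda\rtimes G)\backslash\big((V+\mn\,\cC)\times W\big).
\end{equation}
Write $z=x+\mn y$ and $w$ for the coordinates on the two factors. The coordinate $y$ makes $X$ a bundle of real tori over $B=\cC/G$. The sets $\{z\}\times W$ give a holomorphic foliation $\cF$, and by \eqref{dioph} each leaf is dense in a fiber. For a function $v$ on $B$ put
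$$\theta=\ddbar\log\chi(y),\qquad \theta_v=\theta+\ddbar v.$$
By a \emph{flat leaf metric} we mean a $G$-invariant form $\sigma=\mn h_{a\ov b}(y)\,dw^a\wedge d\ov w^b$ with $(h_{a\ov b})$ smooth and positive definite.

\begin{theorem}\label{main}
The manifold $X$ in \eqref{defX} is a non-K\"ahler minimal model of Kodaira dimension $-\infty$. Let $\omega(t)$ solve \eqref{NCRF} on $X$.
\begin{enumerate}
\item[(i)] For every Hermitian metric $\omega_0$ we can write
$$\omega(t)=e^{-t}\omega_0+(1-e^{-t})\theta+\ddbar\vp(t),$$
where $\vp(t)$ converges uniformly to a function $v\in C^{2,\gamma}(B)$, for some $\gamma>0$. The Hessian $D^2(\log\chi+v)$ is positive definite, and
\begin{equation}\label{limiteq}
\det D^2(\log\chi+v)=e^{v-f}\det D^2\log\chi
\end{equation}
for a Lipschitz function $f$ on $B$ determined by $\omega_0|_{\cF}$. In particular $\omega(t)\to\theta_v$ as currents.
\item[(ii)] If $\omega_0$ is K\"ahler on each leaf of $\cF$, then $v$ is smooth, and there are a flat leaf metric $\sigma$ and constants $C,\ve>0$ with
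$$(1-Ce^{-\ve t})(\theta_v+e^{-t}\sigma)\leq\omega(t)\leq(1+Ce^{-\ve t})(\theta_v+e^{-t}\sigma).$$
Moreover $(X,\omega(t))$ converges in the Gromov-Hausdorff sense to $B$ with the Hessian metric $\frac12D^2(\log\chi+v)$.
\item[(iii)] Every $v\in C^\infty(B)$ with $D^2(\log\chi+v)>0$ occurs in \emph{(ii)}.
\end{enumerate}
\end{theorem}

When $\cC$ is an orthant, the construction includes the Inoue surfaces $S_M$ \cite{In} and the manifolds of \cite{OT}, for which $G$ is abelian. The hypothesis in (ii) is empty if $m=1$. Our main interest is in the case where $G$ is far from solvable.

Suppose that a subgroup $\Gamma\subset GL(V)$, whose elements have determinant $\pm1$, preserves $\cC$ and acts freely, properly discontinuously and cocompactly on $\cC/\R_{>0}$. The quotient $M$ is a closed convex real projective manifold. Restricting $\frac12D^2\log\chi$ to the level set $\{\chi=1\}$ gives a Riemannian metric $g_M$ on $M$. We call $M$ \emph{integral} if $\Gamma$ preserves a lattice in $V\oplus W_0$ for some complex representation $W_0$. This holds, with $W_0=0$, whenever $\Gamma\subset GL(r,\Z)$.

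\begin{theorem}\label{realize}
Let $M$ be an integral closed convex real projective manifold.
\begin{enumerate}
\item[(i)] There is a manifold $X$ as in Theorem \ref{main} whose base $(B,\frac12D^2\log\chi)$ is the Riemannian product of $(M,g_M)$ and a circle.
\item[(ii)] There are a non-K\"ahler minimal model $X'$ of Kodaira dimension $-\infty$, and a solution of \eqref{NCRF} on $X'$, which converges in the Gromov-Hausdorff sense to $(M,g_M)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Each of the following is the Gromov-Hausdorff limit, as $t\to\infty$, of a normalized Chern-Ricci flow on a compact complex manifold.
\begin{enumerate}
\item[(i)] Up to scale, any closed hyperbolic $3$-manifold defined by a torsion-free finite index subgroup of the group of integral automorphisms of an anisotropic rational form of signature $(1,3)$.
\item[(ii)] Up to scale, certain compact quotients of $SL(p,\R)/SO(p)$, for each odd $p\geq3$.
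\item[(iii)] Certain closed convex projective surfaces whose cone is not homogeneous.
\end{enumerate}
\end{corollary}

Thus a limit can be negatively curved and of odd dimension, or irreducible of arbitrarily large rank. These results fall short of a long time theory for all minimal models, since they concern a special family of manifolds. Even in this family, we do not prove Gromov-Hausdorff convergence when $\omega_0$ is not K\"ahler along the leaves. On $X'$ we treat only an explicit solution.

We now describe the proofs and their sources. Section \ref{sec:prel} reduces the flow to a scalar equation. In \cite{TWY} the limit is identified by making $\omega_0$ flat on each elliptic fiber. Our leaves are noncompact and of any dimension, and $\omega_0$ need not be closed along them, so this is not possible in general. In Section \ref{sec:leaf} we solve a discounted Monge-Amp\`ere equation on the leaves instead, and show that the leafwise volume form can be made almost constant on each fiber. This device comes from homogenization theory, see \cite{Ev, Is}. In the leafwise K\"ahler case an exact solution comes from Fourier series, as in the work of Angella-Tosatti \cite{AT}.

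Section \ref{sec:pot} proves convergence of the potential. The limit equation is solved by a theorem of Cheng-Yau and Delano\"e \cite{CY2, De}; see \cite{PT} for the corresponding real flow. Sections \ref{sec:pot} and \ref{sec:trace} use the maximum principle arguments of \cite{SW, TWY}, including the auxiliary term of Phong-Sturm \cite{PS}. In Section \ref{sec:exp} we get convergence of the metrics by rescaling at an intermediate length, which removes the need for the scalar curvature estimate of \cite{TWY}. Stretching the collapsing directions is an idea from \cite{GTZ}. Section \ref{sec:proofs} contains the arithmetic constructions, modeled on \cite{In, OT}, and the proofs of the main results.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
The Riemannian metric associated to a Hermitian form $\omega$ is $\omega(\cdot,J\cdot)$. For a function $u(y)$, the form $\ddbar u$ therefore corresponds to $\frac12u_{jk}(dx^jdx^k+dy^jdy^k)$. We write $\Delta=g^{i\ov j}\de_i\de_{\ov j}$ for the Laplacian of the evolving metric. Constants denoted by $C$ do not depend on $t$.

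\subsection{Convex cones}
The characteristic function of $\cC$ is
$$\chi(y)=\int_{\cC^*}e^{-\langle y,\xi\rangle}d\xi,$$
where $\cC^*$ is the dual cone. It is smooth, it tends to $+\infty$ at $\de\cC$, and $D^2\log\chi>0$. For each linear automorphism $g$ of $\cC$ we have $\chi(gy)=|\det g|^{-1}\chi(y)$, see \cite{Vi}. Hence $D^2\log\chi$ is invariant under all such $g$, and $B$ is a compact Hessian manifold.

Differentiating $\log\chi(e^sy)=\log\chi(y)-rs$ gives $D^2\log\chi(y,\cdot)=-d\log\chi$. So the radial vector field is orthogonal to the level sets of $\chi$ and has constant length. As dilations are isometries, the map $(p,s)\mapsto e^sp$ identifies $(\cC,D^2\log\chi)$ with the Riemannian product of $\{\chi=1\}$ and a line.

We use the following case of the theorem of Cheng-Yau and Delano\"e \cite{CY2, De}. For each $F\in C^\infty(B)$ there is a unique $v_F\in C^\infty(B)$ with $D^2(\log\chi+v_F)>0$ and
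\begin{equation}\label{CY}
\det D^2(\log\chi+v_F)=e^{v_F-F}\det D^2\log\chi .
\end{equation}
The maximum principle gives
\begin{equation}\label{stab}
\sup_B|v_F-v_{F'}|\leq\sup_B|F-F'|.
\end{equation}

\subsection{The canonical bundle and long time existence}
Let $X$ be as in \eqref{defX}. Since $G$ preserves $\Lambda$, each $g\in G$ satisfies
\begin{equation}\label{unimod}
|{\det}_Vg|\,|{\det}_Wg|^2=1,
\end{equation}
where $\det_W$ is the complex determinant. If $dV$ is the Euclidean volume form in $(z,w)$, then $g^*dV=|\det_Vg|\,dV$. Therefore
$$\Omega=\chi(y)\,dV$$
is a volume form on $X$, and $\ddbar\log\Omega=\theta$.

\begin{lemma}\label{canonical}
$K_X$ is nef, $X$ has Kodaira dimension $-\infty$, and $X$ is not K\"ahler.
\end{lemma}
\begin{proof}
The form $\theta$ is semipositive and is the curvature of a metric on $K_X$, so $K_X$ is nef. The $1$-form $\ov\de\log\chi$ descends to $X$. Thus $\theta$ is a nonzero exact semipositive form, and $X$ is not K\"ahler.

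A section of $K_X^k$, $k\geq1$, lifts to $H\,(dz\wedge dw)^k$ with $H$ holomorphic and $\Lambda$-periodic. On each leaf $H$ is bounded, hence constant. By density $H$ is independent of $(x,w)$, and so it is constant. If $H\neq0$, then $|\det_Vg\det_Wg|=1$ for all $g\in G$, and \eqref{unimod} gives $|\det_Vg|=1$. Then the strictly convex function $\log\chi$ descends to $B$ and attains a maximum, which is impossible.
\end{proof}

By \cite[Theorem 2.1]{TWY}, the flow \eqref{NCRF} on $X$ exists for all $t\geq0$.

Flat leaf metrics exist by a partition of unity on $B$. After multiplying one by a function on $B$, we fix a flat leaf metric $\sigma_0$ with
\begin{equation}\label{sigma0}
\binom nr\theta^r\wedge\sigma_0^m=\Omega .
\end{equation}

\subsection{The parabolic complex Monge-Amp\`ere equation}
Define $\vp$ by
\begin{equation}\label{pcma}
\ddt\vp=\log\frac{e^{mt}\omega^n}{\Omega}-\vp,\qquad \vp(0)=0 .
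\end{equation}
Since $-\Ric(\omega)=\theta+\ddbar\log(\omega^n/\Omega)$, the form $e^t(\omega-\theta-\ddbar\vp)$ is independent of $t$. Hence
$$\omega(t)=e^{-t}\omega_0+(1-e^{-t})\theta+\ddbar\vp(t).$$

\section{The Monge-Amp\`ere equation along the leaves}\label{sec:leaf}

Write $C_b^{k,\beta}$ and $C^\infty_b$ for the spaces of functions on $W=\C^m$ with uniformly bounded norms. The maximum principle applies to such functions. Indeed, if a supremum is not attained, we translate a maximizing sequence to the origin and pass to a locally convergent subsequence of all the functions and coefficients involved. The next lemma is a Hermitian version of a standard result of Cheng-Yau \cite{CY1}.

\begin{lemma}\label{discount}
Let $\alpha$ and $\sigma$ be Hermitian metrics on $\C^m$, uniformly equivalent to the Euclidean metric, with coefficients in $C_b^\infty$. For each $\delta>0$ there is a unique $\rho\in C^\infty_b$ such that $\alpha+\ddbar\rho$ is uniformly positive and
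\begin{equation}\label{leafMA}
(\alpha+\ddbar\rho)^m=e^{\delta\rho}\sigma^m .
\end{equation}
It satisfies $|\delta\rho|\leq\sup|\log(\alpha^m/\sigma^m)|$. The linearization of \eqref{leafMA} is an isomorphism $C_b^{k+2,\beta}\to C_b^{k,\beta}$.
\end{lemma}
\begin{proof}
Put $H=\log(\sigma^m/\alpha^m)$ and consider, for $0\leq s\leq1$,
$$(\alpha')^m=e^{\delta\rho+sH}\alpha^m,\qquad \alpha'=\alpha+\ddbar\rho .$$
The maximum principle gives uniqueness and $|\delta\rho|\leq\sup|H|$. The linearization is $\Delta_{\alpha'}-\delta$, which is invertible by the maximum principle and the Schauder estimates. So the set of $s$ for which there is a solution is open, and it contains $0$.

Cherrier's second order estimate for this equation \cite{Ch} is a pointwise computation at the maximum of an auxiliary function. It involves only $\delta$, $\sup|\rho|$ and bounds for $\alpha$, $H$ and their derivatives, so it applies here and gives $C^{-1}\alpha\leq\alpha'\leq C\alpha$. The interior $C^{2,\beta}$ estimate \cite{TWWY} and the Schauder estimates on unit balls then bound $\rho$ in each $C^{k,\beta}_b$. Hence the set of $s$ is also closed.
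\end{proof}

For $\rho\in C^\infty(X)$, let $\alpha_\rho$ be the restriction of $\omega_0+\ddbar\rho$ to the leaves.

\begin{proposition}\label{corrector}
There is a Lipschitz function $f$ on $B$, depending only on $\omega_0|_{\cF}$, with the following property. For every $\eta>0$ there is $\rho\in C^\infty(X)$ with $\alpha_\rho>0$ and
$$\Big|\log\frac{\alpha_\rho^m}{\sigma_0^m}-f\Big|\leq\eta .$$
\end{proposition}
\begin{proof}
The coefficients of $\omega_0$ are $\Lambda$-periodic. So its restriction $\alpha_z$ to $\{z\}\times W$ satisfies the hypotheses of Lemma \ref{discount}, and depends smoothly on $z$ as an element of each $C^{k,\beta}_b$. Solve \eqref{leafMA} on each leaf with $\alpha=\alpha_z$ and $\sigma=\sigma_0$. By uniqueness the solutions are invariant under $\Lambda\rtimes G$, and by the implicit function theorem they depend smoothly on $z$. They define $\rho_\delta\in C^\infty(X)$, and
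$$U_\delta:=\delta\rho_\delta=\log\frac{\alpha_{\rho_\delta}^m}{\sigma_0^m}$$
satisfies $|U_\delta|\leq C_0$ with $C_0$ independent of $\delta$.

We claim that the functions $U_\delta$ are uniformly Lipschitz. Take two points $(z,w)$ and $(z',w')$ at a small distance $d$, in a fixed compact subset of the covering space. Let $\alpha,\sigma,\rho$ be the data and the solution on the first leaf. Let $\alpha',\sigma',\rho'$ be those on the second, pulled back by the translation taking $w$ to $w'$. By periodicity there is $h\leq Cd$ such that
$$\alpha'\leq(1+h)\alpha,\qquad \sigma\leq(1+h)\sigma'\qquad\text{on all of }W.$$
Consequently
$$\Big(\alpha+\ddbar\frac{\rho'}{1+h}\Big)^m\geq\frac{(\alpha'+\ddbar\rho')^m}{(1+h)^m}\geq\frac{e^{\delta\rho'}\sigma^m}{(1+h)^{2m}} .$$
At a maximum of $(1+h)^{-1}\rho'-\rho$, the left side is at most $e^{\delta\rho}\sigma^m$, so $\delta\rho'-\delta\rho\leq2mh$ there. Since $|\delta\rho'|\leq C_0$, it follows that
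$$\delta\rho'-\delta\rho\leq2(m+C_0)h\quad\text{on }W.$$
Evaluating at $w$ and then exchanging the two points proves the claim.

Choose $\delta_j\to0$ so that $U_{\delta_j}$ converges uniformly to a Lipschitz function $f$ on $X$. On each leaf $\ddbar U_\delta\geq-\delta\alpha_z$, so $f$ restricts to a bounded plurisubharmonic function on $\C^m$, that is, to a constant. The leaves are dense in the fibers, so $f$ is a function on $B$. Now take $\rho=\rho_{\delta_j}$ with $j$ large.
\end{proof}

\begin{proposition}\label{fourier}
If $\omega_0$ is K\"ahler on each leaf, there are $\rho\in C^\infty(X)$ and a flat leaf metric $\sigma$ with $\alpha_\rho=\sigma|_{\cF}$.
\end{proposition}
\begin{proof}
For fixed $y$, expand the coefficients of $\omega_0|_{\cF}$ on the torus $(V\oplus W)/\Lambda$:
$$\alpha_{a\ov b}=\sum_{k\in\Lambda^*}\hat\alpha_{a\ov b}(y,k)\,e^{2\pi\mn\, k}.$$
Write $k|_W=\kappa+\ov\kappa$ with $\kappa=\kappa_adw^a$. The K\"ahler condition says that
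$$\kappa_c\hat\alpha_{a\ov b}=\kappa_a\hat\alpha_{c\ov b},\qquad \ov{\kappa_c}\,\hat\alpha_{a\ov b}=\ov{\kappa_b}\,\hat\alpha_{a\ov c}.$$
For $k\neq0$ we have $\kappa\neq0$, and hence $\hat\alpha_{a\ov b}=\mu_k\kappa_a\ov{\kappa_b}$ with $\mu_k=|\kappa|^{-2}\sum_a\hat\alpha_{a\ov a}$. By \eqref{dioph}, the functions $\mu_k(y)$ and their derivatives decay faster than any power of $|k|$, locally uniformly in $y$. So
$$\rho=\frac1{4\pi^2}\sum_{k\neq0}\mu_k(y)\,e^{2\pi\mn\,k}$$
is smooth, and $\alpha_{a\ov b}+\rho_{a\ov b}=\hat\alpha_{a\ov b}(y,0)$. The right side is the fiber average of $\alpha_{a\ov b}$, which defines a flat leaf metric $\sigma$. Finally, $\rho$ is the only solution with zero average on each fiber, so it is real and $G$-invariant.
\end{proof}

\section{Estimates on the potential and its time derivative}\label{sec:pot}

Suppose that $\rho\in C^\infty(X)$, $F\in C^\infty(B)$ and $\eta\geq0$ satisfy
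\begin{equation}\label{approx}
\alpha_\rho>0,\qquad\Big|\log\frac{\alpha_\rho^m}{\sigma_0^m}-F\Big|\leq\eta .
\end{equation}
In this section and the next two, $v=v_F$ is the solution of \eqref{CY}, and constants may depend on $\rho$ and $F$. Set
$$\beta=\omega_0+\ddbar\rho,\qquad\ti\omega=(1-e^{-t})\theta_v+e^{-t}\beta,\qquad\psi=\vp-(1-e^{-t})v-e^{-t}\rho .$$
Then $\omega=\ti\omega+\ddbar\psi$ and $\de_t\ti\omega=\theta_v-\ti\omega$. The form $\theta_v$ is positive transversally to $\cF$, and $\beta$ is positive along $\cF$. So there is $T$ such that, for $t\geq T$, the form $\ti\omega$ is a metric and $0\leq\theta_v\leq C\ti\omega$. Equation \eqref{pcma} becomes
\begin{equation}\label{psieq}
\dot\psi=\log\frac{\omega^n}{\ti\omega^n}-\psi+E,\qquad E=\log\frac{e^{mt}\ti\omega^n}{e^v\Omega}.
\end{equation}

\begin{lemma}\label{decay}
$|\psi|\leq\eta+C(1+t)e^{-t}$.
\end{lemma}
\begin{proof}
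We have $\theta_v^{r+1}=0$, and $\theta_v^r\wedge\beta^m$ depends only on the restriction of $\beta$ to $\cF$. By \eqref{CY} and \eqref{sigma0},
$$e^{mt}\ti\omega^n=\binom nr\theta_v^r\wedge\beta^m+O(e^{-t})=\frac{\alpha_\rho^m}{\sigma_0^m}\,e^{v-F}\,\Omega+O(e^{-t}).$$
Thus $|E|\leq\eta+C_1e^{-t}$ for $t\geq T$. Suppose that $e^t(\psi-\eta)-(C_1+1)t$ attains its maximum on $X\times[T,T']$ at a time $t>T$. At this point $\omega\leq\ti\om\relax$, and \eqref{psieq} gives
$$0\leq e^t(E-\eta)-C_1-1\leq-1,$$
which is absurd. This proves the upper bound. The lower bound follows by considering a minimum of $e^t(\psi+\eta)+(C_1+1)t$.
\end{proof}

\begin{lemma}\label{dot}
For $t\geq T$ we have $|\dot\psi|\leq C$ and $C^{-1}\ti\omega^n\leq\omega^n\leq C\ti\omega^n$.
\end{lemma}
\begin{proof}
Put $P=\tr{\omega}{\ti\omega}$. From \eqref{psieq},
\begin{equation}\label{heat}
\Big(\ddt-\Delta\Big)\psi=\dot\psi-n+P,\qquad\Big(\ddt-\Delta\Big)\dot\psi=\tr{\omega}{\theta_v}-P+m-\dot\psi .
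\end{equation}
Choose $A$ with $\theta_v\leq A\ti\omega$. Then
$$\Big(\ddt-\Delta\Big)(\dot\psi-A\psi)\leq m+An-(A+1)\dot\psi,$$
and since $\psi$ is bounded, $\dot\psi$ is bounded above. Next,
$$\Big(\ddt-\Delta\Big)(\dot\psi+2\psi)\geq P+\dot\psi-2n .$$
We have $P\geq n(\ti\omega^n/\omega^n)^{1/n}\geq C^{-1}e^{-\dot\psi/n}$. At a minimum of $\dot\psi+2\psi$ with $t>T$, this gives $e^{-\dot\psi/n}\leq C(2n-\dot\psi)$, so $\dot\psi$ is bounded below. The comparison of volume forms follows from \eqref{psieq}.
\end{proof}

\section{Evolution of the trace of the metric}\label{sec:trace}

In this section and the next, $\omega_0$ is K\"ahler on each leaf. We take $\rho$ and $\sigma$ from Proposition \ref{fourier} and put $F=\log(\sigma^m/\sigma_0^m)$. Then \eqref{approx} holds with $\eta=0$, and
\begin{equation}\label{sharpdecay}
|\psi|\leq C(1+t)e^{-t}.
\end{equation}
We work on the covering space, with $y$ in a fixed compact subset of $\cC$ whose interior maps onto $B$.

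\begin{lemma}\label{reference}
Let $t_0\geq T$ and $\hat w=e^{-t_0/2}w$. In the coordinates $(z,\hat w)$, for $t\geq T$ with $|t-t_0|\leq1$, the coefficient matrix $\ti g$ of $\ti\omega$ satisfies
$$C^{-1}I\leq\ti g\leq CI,\qquad|D\ti g|+|\de_t\ti g|\leq C,\qquad|D^2\ti g|\leq Ce^{t_0/2}.$$
Consequently the torsion and curvature of $\ti\omega$ satisfy
$$|\ti T|_{\ti\omega}\leq C,\qquad|\ov\de\ti T|_{\ti\omega}+|\widetilde{\mathrm{Rm}}|_{\ti\omega}\leq Ce^{t/2}.$$
Moreover
\begin{equation}\label{refmodel}
|\ti\omega-\theta_v-e^{-t}\sigma|_{\ti\omega}\leq Ce^{-t/2}.
\end{equation}
\end{lemma}
\begin{proof}
The $z\ov z$, $z\ov{\hat w}$ and $\hat w\ov{\hat w}$ blocks of $\ti g$ are
$$(1-e^{-t})(\theta_v)_{j\ov k}(y)+e^{-t}\beta_{j\ov k},\qquad e^{t_0/2-t}\beta_{j\ov b},\qquad e^{t_0-t}h_{a\ov b}(y),$$
where $h$ is the matrix of $\sigma$. The coefficients of $\beta$ have bounded derivatives in $(z,w)$, and each derivative in $\hat w$ contributes a factor $e^{t_0/2}$. The only terms which depend on $w$ carry a factor $O(e^{-t_0/2})$. This gives the bounds on $\ti g$ and \eqref{refmodel}. The torsion involves one derivative of $\ti g$, while $\ov\de\ti T$ and the curvature are linear in $D^2\ti g$ and quadratic in $D\ti g$.
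\end{proof}

\begin{proposition}\label{equiv}
For $t\geq T$ we have $C^{-1}\ti\omega\leq\omega\leq C\ti\omega$.
\end{proposition}
\begin{proof}
Let $S=\tr{\ti\omega}{\omega}$ and $P=\tr{\omega}{\ti\omega}$. Lemma \ref{dot} gives $S\geq C^{-1}$ and $S\leq CP^{n-1}$. We use the evolution inequality of \cite[Proposition 3.1]{TW}, which holds in every dimension. Its adaptation to \eqref{NCRF}, for a reference metric with $d(\omega-\ti\omega)=0$ and $\de_t\ti\omega\geq-\ti\omega$, is given in the proof of \cite[Lemma 5.2]{TWY}. It reads
\begin{align*}
\Big(\ddt-\Delta\Big)\log S\leq{}&\frac2{S^2}\mathrm{Re}\big(\ti g^{i\ov\ell}g^{k\ov q}\ti T_{ki\ov\ell}\,\de_{\ov q}S\big)\\
&+C_n\Big(1+\frac1S\Big)\big(|\widetilde{\mathrm{Rm}}|_{\ti\omega}+|\ov\de\ti T|_{\ti\omega}+|\ti T|^2_{\ti\omega}\big)P .
\end{align*}
By Lemma \ref{reference},
\begin{equation}\label{logS}
\Big(\ddt-\Delta\Big)\log S\leq\frac C{S^2}P^{1/2}|\de S|_\omega+Ce^{t/2}P .
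\end{equation}

The function $\xi=e^{t/2}\psi$ is bounded, by \eqref{sharpdecay}. Choose $C_0$ with $C_0+\xi\geq1$, and let
$$Q=\log S-A\xi+\frac1{C_0+\xi},\qquad a=A+\frac1{(C_0+\xi)^2}\in[A,A+1].$$
By \eqref{heat} and Lemma \ref{dot}, $(\de_t-\Delta)\xi\geq e^{t/2}(P-C)$. Therefore
\begin{equation}\label{barrier}
\Big(\ddt-\Delta\Big)(Q-\log S)\leq-Ae^{t/2}P+C(A+1)e^{t/2}-\frac{2|\de\xi|^2_\omega}{(C_0+\xi)^3}.
\end{equation}
Consider a maximum of $Q$ on $X\times[T,T']$ at a time $t>T$. There $\de S=aS\,\de\xi$, and so
$$\frac C{S^2}P^{1/2}|\de S|_\omega\leq\frac{|\de\xi|_\omega^2}{(C_0+\xi)^3}+\frac{C(A+1)^2}{S^2}P .$$
If $S\geq A+1$ at this point, then \eqref{logS} and \eqref{barrier} give
$$0\leq(C-A)e^{t/2}P+C(A+1)e^{t/2},$$
with $C$ independent of $A$. Fix $A=C+1$. Then $P$, and hence $S$, is bounded at the maximum. So $Q$ is bounded above and $S\leq C$ everywhere. Together with Lemma \ref{dot}, this proves the proposition.
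\end{proof}

\section{Exponential decay estimates for the metric}\label{sec:exp}

We need the parabolic form, due to Chu \cite{Chu}, of the interior estimate of \cite{TWWY}. Let $\Psi$ be a smooth solution of
$$\de_\tau\Psi=\log\det(\ti g_{i\ov j}+\Psi_{i\ov j})+H$$
on the unit parabolic cylinder in $\C^n\times(-\infty,0]$. Assume that $K^{-1}I\leq(\ti g_{i\ov j}+\Psi_{i\ov j})\leq KI$, that $|\Psi|\leq K$, and that $\ti g$ and $H$ have Lipschitz norms at most $K$. Then $\Psi$ has bounded parabolic $C^{2,\gamma}$ norm on the cylinder of half the size, where the bound and $\gamma>0$ depend only on $n$ and $K$.

\begin{proposition}\label{pinch}
There is $\ve>0$ such that $|\omega-\ti\omega|_{\ti\omega}\leq Ce^{-\ve t}$ for $t\geq T$.
\end{proposition}
\begin{proof}
Fix a point $(z_0,w_0)$ and a large time $t_0$. Put $\ell=e^{-t_0/3}$, and introduce the variables
$$Z=\frac{z-z_0}\ell,\qquad Y=\frac{\hat w-\hat w_0}\ell,\qquad\tau=\frac{t-t_0}{\ell^2},\qquad\Psi=\frac\psi{\ell^2}.$$
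We work on the parabolic cylinder of radius $2$ in $(Z,Y,\tau)$. The complex Hessian of $\Psi$ in $(Z,Y)$ is that of $\psi$ in $(z,\hat w)$. So \eqref{psieq} takes the above form, with $\ti g$ as in Lemma \ref{reference} and
$$H=-\log\det\ti g+E-\ell^2\Psi .$$
Proposition \ref{equiv} gives uniform parabolicity, and \eqref{sharpdecay} gives
\begin{equation}\label{small}
|\Psi|\leq C(1+t_0)e^{-t_0/3}.
\end{equation}

By Lemma \ref{reference}, $\ti g$ is uniformly Lipschitz. So is $E-\log\det\ti g$, which equals $m(t-t_0)-v-\log\chi$ up to a fixed constant. The Laplacian and the time derivative of $\Psi$ are bounded, so $\Psi$ is uniformly Lipschitz on the unit cylinder. The interior estimate now bounds $\Psi(\cdot,0)$ in $C^{2,\gamma}$ on the ball of radius $1/2$. Interpolating with \eqref{small}, we obtain
$$|D^2\Psi(0,0)|\leq C\big((1+t_0)e^{-t_0/3}\big)^{\gamma/(2+\gamma)}.$$
The left side controls $|\ddbar\psi|_{\ti\omega}$ at $(z_0,w_0,t_0)$.
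\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first record the form of collapsing that occurs in both theorems.

\begin{lemma}\label{GH}
Let $p:Y\to N$ be a fiber bundle of closed manifolds, and $g_N$ a metric on $N$. Let $g_t=g_\infty+e^{-t}g_1$ be Riemannian metrics on $Y$, with $g_1\geq0$ and $g_\infty\geq p^*g_N$. Assume that:
\begin{enumerate}
\item[(a)] there is a horizontal distribution on which $g_t=p^*g_N$;
\item[(b)] there is a foliation of $Y$ on which $g_\infty$ vanishes, and each of whose leaves is a dense subset of a fiber.
\end{enumerate}
Then $(Y,g_t)\to(N,g_N)$ in the Gromov-Hausdorff sense.
\end{lemma}
\begin{proof}
The map $p$ does not increase distances, and by (a) every path in $N$ has lifts of the same length. So it is enough to show that two points of one fiber are at distance $o(1)$, uniformly.

Fix $\delta>0$, and write $\bar g=g_\infty+g_1$. Consider the pairs of points in a common fiber which can be joined by a leafwise path of $\bar g$-length less than $R$, followed by a path of $\bar g$-length less than $\delta$. These pairs form an open subset of the compact space $Y\times_NY$. By (b), the subsets exhaust this space as $R\to\infty$, so a single $R$ works for all pairs. The $g_t$-distance of any such pair is at most $e^{-t/2}R+\delta$.
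\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is Lemma \ref{canonical}.

For (i), let $f$ be given by Proposition \ref{corrector}, and choose smooth functions $F_j\to f$ uniformly on $B$. There are $\rho_j$ such that \eqref{approx} holds for $(\rho_j,F_j)$, with constants $\eta_j\to0$. By \eqref{stab}, the functions $v_{F_j}$ converge uniformly to some $v$. Lemma \ref{decay} gives
$$\limsup_{t\to\infty}\sup_X|\vp(t)-v_{F_j}|\leq\eta_j\quad\text{for each }j,$$
so $\vp(t)\to v$ uniformly.

The function $u=\log\chi+v$ is a uniform limit of convex solutions of \eqref{CY}. It therefore solves \eqref{limiteq} in the sense of Aleksandrov, with a positive and locally Lipschitz right side. Let $\Sigma$ be the set where $u$ agrees with one of its supporting affine functions. Since $u\to+\infty$ at $\de\cC$, the convex set $\Sigma\subset\cC$ is closed in $V$. It contains no line, so it has an extreme point. By Caffarelli's localization theorem \cite{C1}, a contact set with an extreme point in the domain is a single point. Thus $u$ is strictly convex, and it is of class $C^{2,\gamma}$ by \cite{C2}. Equation \eqref{limiteq} then shows that $D^2u>0$.

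For (ii), take $\rho$, $\sigma$ and $F$ as in Section \ref{sec:trace}. By \eqref{sharpdecay}, the limit of $\vp$ is the smooth function $v_F$. The two-sided estimate follows from Proposition \ref{pinch} and \eqref{refmodel}. Lemma \ref{GH} applies to the metrics $\theta_v+e^{-t}\sigma$ and the bundle $X\to B$, with the foliation $\cF$ and the horizontal distribution spanned by the $\de/\de y^j$. The two-sided estimate transfers the conclusion to $\omega(t)$.

For (iii), given $v$, define $F$ by \eqref{CY} and let $\sigma=e^{F/m}\sigma_0$. The metrics $\omega(t)=\theta_v+e^{-t}\sigma$ have volume form $e^{v-mt}\Omega$. Hence $\Ric(\omega(t))=-\theta_v$, and they solve \eqref{NCRF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Let $\Lambda_0$ be a $\Gamma$-invariant lattice in $V_0=V\oplus W_0$. Let $L$ be a number field with one real embedding and $q\geq1$ conjugate pairs of complex embeddings $\tau_1,\dots,\tau_q$, for example $L=\Q(2^{1/(2q+1)})$. Denote its ring of integers by $\mathcal O$. Then $\Lambda=\Lambda_0\otimes_{\Z}\mathcal O$ is a lattice in
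$$V_0\otimes_{\R}(\R\oplus\C^q)=V\oplus W,\qquad W=W_0\oplus(V_0\otimes_{\R}\C)^q .$$
Both $\Gamma$ and the units of $\mathcal O$ preserve $\Lambda$ and this splitting, and they act complex linearly on $W$. A unit acts on $V$ as multiplication by its real value.

We check \eqref{dioph}. In a basis of $\Lambda_0$, an element $k\in\Lambda^*$ is given by elements $a_j$ of the inverse different of $L$. If $k\neq0$, then some $a_j$ is nonzero, and its norm has absolute value at least a constant $c_L>0$. The real value of $a_j$ is at most $C|k|$ in absolute value. Hence
$$\big|k|_W\big|\geq C^{-1}\max_i|\tau_i(a_j)|\geq C^{-1}|k|^{-1/(2q)}.$$

(i) By Dirichlet's theorem there is a unit $u_1$ with real value $\lambda_1>1$. Let $G=\Gamma\times\langle u_1\rangle$. In the splitting $\cC=\{\chi=1\}\times\R$, the group $\Gamma$ acts on the first factor and $u_1$ translates the second by $\log\lambda_1$. So $G$ acts freely, properly discontinuously and cocompactly, and $B$ is the product of $M$ and a circle.

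(ii) Now take $q\geq2$. There is a second unit $u_2$, with real value $\lambda_2>0$ and $\log\lambda_2/\log\lambda_1$ irrational. It induces an automorphism of the manifold $X$ from (i). Let $X'$ be the quotient of $X\times\C$ by the commuting maps
$$(p,\zeta)\mapsto(u_2p,\zeta+1),\qquad(p,\zeta)\mapsto(p,\zeta+\mn).$$
This is a holomorphic bundle with fiber $X$ over an elliptic curve. By Lemma \ref{canonical}, applied to the fibers, $X'$ is not K\"ahler and has Kodaira dimension $-\infty$. The automorphism $u_2$ satisfies \eqref{unimod}, so it preserves $\Omega$ and $\theta$. Thus
$$\Omega'=\Omega\wedge\mn\,d\zeta\wedge d\ov\zeta$$
is a volume form on $X'$ with $\ddbar\log\Omega'=\theta\geq0$, and $K_{X'}$ is nef.

A partition of unity on the compact quotient of $\cC\times\C$ gives an invariant form
$$\sigma=\mn h_{a\ov b}(y,\zeta)\,dw^a\wedge d\ov w^b,\qquad (h_{a\ov b})>0 .$$
After multiplying $\sigma$ by a function of $(y,\zeta)$, we may assume that $\theta^r\wedge\sigma^m\wedge\mn\,d\zeta\wedge d\ov\zeta=\Omega'$. The metrics
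$$\omega(t)=\theta+e^{-t}\big(\sigma+\mn\,d\zeta\wedge d\ov\zeta\big)$$
are block diagonal, and their volume forms are constant multiples of $\Omega'$. Hence $\Ric(\omega(t))=-\theta$, and they solve \eqref{NCRF}.

Let $p:X'\to M$ send a point to the ray through $y$. The product structure of $\cC$ shows that $\theta$ dominates $p^*g_M$. On the $y$-directions tangent to the level sets of $\chi$, the metric $\omega(t)$ agrees with $p^*g_M$. The form $\theta$ vanishes on the foliation with leaves $\{z\}\times W\times\C$. The closure of such a leaf contains the whole torus through each of its points. Following the leaf from $\zeta$ to $\zeta+1$ changes the radial coordinate of $y$ by $\pm\log\lambda_2$ modulo $\log\lambda_1$, which is an irrational rotation. So each leaf is dense in a fiber of $p$, and Lemma \ref{GH} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
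In each case we apply Theorem \ref{realize}(ii).

(i) Let $Q$ be an anisotropic rational form of signature $(1,3)$, such as $7y_0^2-y_1^2-y_2^2-y_3^2$, and let $\cC$ be a component of $\{Q>0\}$. The integral automorphisms of $Q$ which preserve $\cC$ act cocompactly on hyperbolic space \cite{BHC}. A torsion-free subgroup $\Gamma$ of finite index acts freely and lies in $GL(4,\Z)$. Here $\chi$ is a constant multiple of $Q^{-2}$, and $g_M$ is twice the hyperbolic metric.

(ii) Let $D$ be a central division algebra over $\Q$ of odd degree $p$, so that $D_\R=D\otimes\R$ is the algebra of real $p\times p$ matrices. Let $\Gamma$ be a torsion-free finite index subgroup of the elements of reduced norm one in an order of $D$. It is cocompact in $SL(p,\R)$ \cite{BHC}. Take $V=S^2\R^p$ and let $\cC$ be the cone of positive definite matrices. Then $M=\Gamma\backslash SL(p,\R)/SO(p)$, and $g_M$ is a locally symmetric metric.

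It remains to see that $M$ is integral. Under left multiplication, $\Gamma$ preserves lattices in $S^2D_\R$ and $\bigwedge^2D_\R$. Put $V'=\bigwedge^2\R^p$, $a=p(p+1)/2$ and $b=p(p-1)/2$. As representations of $\Gamma$,
$$S^2D_\R=V^{\oplus a}\oplus (V')^{\oplus b},\qquad{\textstyle\bigwedge^2}D_\R=V^{\oplus b}\oplus (V')^{\oplus a}.$$
Since $a+b=p^2$ is odd, in one of these $V$ has odd multiplicity and $V'$ has even multiplicity. That representation has the form $V\oplus W_0$, with $W_0$ the complexification of a real representation.

(iii) Kac and Vinberg \cite{KV} constructed reflection groups in $GL(3,\Z)$ which act cocompactly on the projectivization of a non-homogeneous convex cone. Take a torsion-free subgroup of finite index.
\end{proof}

\end{document}
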